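\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DCF}{\operatorname{DCF}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\MD}{\operatorname{MD}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Uu}{\mathbb U}
\newcommand{\C}{\mathcal C}

\title[The generic type of the Burgers equation]
{A short proof that the generic Burgers type\\
is minimal of Morley rank $\omega$}
\author{Claude}
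\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kowalski proved that in $\DCF_{0,2}$ the Kolchin-generic type of the
equation $Dx=x\partial x$ is strictly disintegrated, of Lascar rank $1$
and of Morley rank $\omega$. We give a short elementary proof. Its main
step shows that a minimal relation between generic solutions must divide
the difference of two of the variables.
\end{abstract}
\maketitle

\section{Introduction and main result}

In an $\omega$-stable theory the Lascar rank of a type is at most its
Morley rank, and it is natural to ask how large the gap can be in
differentially closed fields. For a single derivation the two ranks may
differ, by an example of Hrushovski and Scanlon~\cite{HS}, but each is
finite exactly when the type has finite order; see Poizat~\cite{Poizat}.

The theory $\DCF_{0,m}$ of differentially closed fields with $m$
commuting derivations was developed by McGrail~\cite{McGrail}.
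S\"uer~\cite{Suer} found that the lower bound for Lascar rank stated
there, in terms of the Kolchin polynomial, is false. Work of Freitag,
Kowalski and Le\'on S\'anchez, announced in~\cite{Kowalski}, even gives
infinite-dimensional strongly minimal sets. Kowalski~\cite{Kowalski}
then used the inviscid Burgers equation to show that a type of Lascar
rank one can have infinite Morley rank. The purpose of this note is to
simplify his proof, the only one known to us.

To state the result, let $(\Uu;D,\partial)$ be a monster model of
$\DCF_{0,2}$, let $M$ be any small algebraically closed differential
subfield, and put
\[
 X=\{x\in\Uu : Dx=x\partial x\}.
\]

\begin{theorem}[Kowalski]\label{main}
The set $X$ has a unique Kolchin-generic type $p\in S_1(M)$. Its
realizations are the $a\in X$ for which $a,\partial a,\partial^2a,\ldots$
are algebraically independent over $M$, and
\[
 U(p)=1,\qquad \RM(p)=\RM(X)=U(X)=\omega,\qquad \MD(X)=1.
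\]
Furthermore, $p$ is strictly disintegrated: any distinct realizations of
$p$ are independent over $M$. In particular, $p$ is geometrically trivial.
\end{theorem}

As in~\cite{Kowalski}, the heart of the matter is that distinct generic
solutions satisfy no differential relation. Kowalski passes to K\"ahler
differentials, equips them with Lie derivatives, and shortens a
hypothetical linear relation by means of an annihilating operator. We
work with the relation itself and differentiate it once. An irreducible
relation $P$ of least order in $y_1$ has to divide $DP-y_1\partial P$.
Inspecting one coefficient then shows that $P$ divides $y_2-y_1$.

The rank computations also become more direct. Minimality is read off
from a determinant, in place of an argument with indiscernibility and the
independence property, and this gives an optimal bound on the number of
realizations of $p$ satisfying a further equation. The upper bounds for
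Morley rank come from counting irreducible factors, in place of McGrail's
estimate through Kolchin polynomials.

Section~\ref{sec2} describes the types of solutions and proves the
independence theorem. Section~\ref{sec3} deduces Theorem~\ref{main} and
ends with two by-products of the argument.

\medskip
\noindent
\textbf{Acknowledgement of sources.}
The statement of Theorem~\ref{independence}, the coordinate ring of $X$,
the use of the characteristic direction $D-x\partial$, and the use of the
classical solutions $s+tx=F(x)$ for the lower bound all come
from~\cite{Kowalski}. No result of that paper is assumed here.
Lemma~\ref{gauss} is the standard lemma on minimal differential
polynomials, and Lemma~\ref{order} adapts the usual proof that order
bounds Morley rank in $\DCF_0$; see~\cite{Marker,Poizat}. Comparing
coefficients when a polynomial divides its own derivative is a familiar
method for ordinary equations, such as the first Painlev\'e equation;
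see~\cite{Marker,Nishioka}.

\section{Preliminaries and the independence theorem}\label{sec2}

The letters $K$ and $L$ denote small subfields of $\Uu$ closed under $D$
and $\partial$. From~\cite{McGrail} we need that $\DCF_{0,2}$ is the model
completion of the theory of fields of characteristic zero with two
commuting derivations, that it eliminates quantifiers, and that it is
$\omega$-stable.

We also use the following basic facts on $\omega$-stable theories
(see~\cite{PoizatBook}). One has $U\leqslant\RM$, and interalgebraic tuples
have the same $U$-rank. A type with exactly one nonalgebraic extension to
each larger parameter set has $U$-rank one, and that extension is the
nonforking one. For a $K$-definable set $V$, the ranks $U(V)$ and $\RM(V)$
are the suprema of the ranks of the types over $K$ containing $V$. They do
not depend on $K$, and for $\RM$ the supremum is attained if
$V\neq\emptyset$. This gives a counting criterion, for $d$ finite:
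\begin{itemize}
\item[$(*)$] If over each $L\supseteq K$ at most $d$ types containing $V$
have Morley rank $\geqslant\alpha$, then $\RM(V)\leqslant\alpha$, and in
case of equality $\MD(V)\leqslant d$.
\end{itemize}
Indeed, $d+1$ disjoint $L$-definable subsets of $V$ of rank
$\geqslant\alpha$ would yield $d+1$ such types.

We turn to the equation. Write $K\{y_1,\ldots,y_n\}$ for the polynomial
ring over $K$ in the variables $y_i^{(j)}$, where $1\leqslant i\leqslant n$,
$j\geqslant0$ and $y_i^{(0)}=y_i$. The \emph{order in $y_i$} of a polynomial
is the largest $j$ such that $y_i^{(j)}$ occurs in it, or $-1$ if there is
none. Extend the two derivations of $K$ to this ring by
\[
 \partial y_i^{(j)}=y_i^{(j+1)},\qquad
 Dy_i^{(j)}=\partial^j\bigl(y_iy_i^{(1)}\bigr).
\]
The extensions commute, because they do so on $K$ and on the variables.
By the Leibniz rule,
\begin{equation}\label{leibniz}
 Dy_i^{(j)}\in y_iy_i^{(j+1)}+\mathbb Z\bigl[y_i,\ldots,y_i^{(j)}\bigr].
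\end{equation}

For $\bar a\in X^n$, the evaluation map $y_i^{(j)}\mapsto\partial^ja_i$
respects both derivations. So its kernel $I(\bar a/K)$ is a prime ideal
closed under $D$ and $\partial$, and its image is the differential ring
generated by $\bar a$ over $K$. By quantifier elimination, $I(\bar a/K)$
determines $\tp(\bar a/K)$.

Call $a\in X$ \emph{generic over $K$} if $I(a/K)=0$. Such elements exist,
since the fraction field of $K\{y\}$ embeds in $\Uu$ over $K$, and they
are the realizations of a single type $p_K$. This type is nonalgebraic, as
for each $L\supseteq K$ its extension $p_L$ is not realized in $L$. Every
differential polynomial in $D$ and $\partial$ over $K$ agrees on $X$ with
an element of $K\{y\}$. Hence $a$ is generic if and only if every such
polynomial vanishing at $a$ vanishes on $X$. In other words, $p_K$ is the
unique Kolchin-generic type of $X$ over $K$, and $p=p_M$ is as described
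in Theorem~\ref{main}.

\begin{lemma}\label{gauss}
Let $I\neq0$ be a prime ideal of $K\{y_1,\ldots,y_n\}$, and suppose that
the least order in $y_1$ of a nonzero element of $I$ is $r\geqslant0$.
Then $I$ contains an irreducible $P$ of order $r$ in $y_1$, and any such
$P$ divides every $Q\in I$ of order at most $r$ in $y_1$.
\end{lemma}

\begin{proof}
An element of $I$ of order $r$ has an irreducible factor in $I$, whose
order must again be $r$. Let $A$ be the ring of polynomials of order less
than $r$ in $y_1$, so that $I\cap A=0$. If $P\nmid Q$, then $P$ and $Q$ are
coprime in $\operatorname{Frac}(A)[y_1^{(r)}]$ by Gauss's lemma. Clearing
denominators in a B\'ezout identity gives a nonzero element of $I\cap A$,
which is impossible.
\end{proof}

\begin{theorem}\label{independence}
If $a_1,\ldots,a_n\in X$ are distinct and each is generic over $K$, then
$I(\bar a/K)=0$. That is, the elements $\partial^ja_i$ are algebraically
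independent over $K$.
\end{theorem}

\begin{proof}
Take a counterexample with $n$ least. Then $n\geqslant2$, and every nonzero
element of $I=I(\bar a/K)$ has order $\geqslant0$ in every $y_i$. Let $P$
and $r$ be given by Lemma~\ref{gauss}. The derivation
$\delta=D-y_1\partial$ preserves $I$ and maps $K$ into $K[y_1]$, and
by~\eqref{leibniz},
\begin{equation}\label{delta}
 \delta y_i^{(j)}\in(y_i-y_1)\,y_i^{(j+1)}
   +\mathbb Z\bigl[y_i,\ldots,y_i^{(j)}\bigr].
\end{equation}
The first term vanishes for $i=1$, so $\delta P$ has order at most $r$ in
$y_1$. Therefore $P$ divides $\delta P$.

Let $m$ be the order of $P$ in $y_2$, and let $S\neq0$ be the partial
derivative of $P$ with respect to $y_2^{(m)}$. By~\eqref{delta} and the
chain rule,
\[
 \delta P=(y_2-y_1)\,S\,y_2^{(m+1)}+R,
\]
where $y_2^{(m+1)}$ occurs in none of $P$, $S$, $R$. Thus $P$ divides the
coefficient $(y_2-y_1)S$. It does not divide $S$, which has smaller degree.
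Being irreducible, $P$ divides $y_2-y_1$. So $a_1=a_2$, a contradiction.
\end{proof}

\section{Rank computations}\label{sec3}

We first treat the Lascar rank and the geometry of $p$.

\begin{proposition}\label{minimality}
For $K\supseteq M$, a nonzero $P\in K\{y\}$ with $k$ monomials has at most
$k-1$ zeros in $p(\Uu)$. Consequently $U(p)=1$.
\end{proposition}

\begin{proof}
Let $\mu_1,\ldots,\mu_k$ be the monomials of $P$, taken with coefficient
one. If $P$ vanishes at distinct realizations $a_1,\ldots,a_k$ of $p$, then
the matrix $(\mu_j(a_i))$ is singular, so
\[
 \det\bigl(\mu_j(y_i)\bigr)\in I(\bar a/M).
\]
The $k!$ terms of this determinant are, up to sign, distinct monomials. It
is therefore nonzero, contrary to Theorem~\ref{independence}.

Any extension of $p$ to $K$ other than $p_K$ contains an equation $P=0$ of
this kind, and so has finitely many realizations. Thus $p_K$ is the only
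nonalgebraic extension, and $U(p)=1$.
\end{proof}

\begin{corollary}\label{triviality}
The type $p$ is strictly disintegrated and geometrically trivial.
\end{corollary}

\begin{proof}
Let $a_1,\ldots,a_n$ be distinct realizations of $p$. By
Theorem~\ref{independence}, $a_n$ is generic over the differential field
$K=M(\partial^ja_i:i<n,\ j\geqslant0)$. So it realizes $p_K$, the nonforking
extension of $p$, which proves independence. As $p_K$ is nonalgebraic, we
also get $\acl(M\cup A)\cap p(\Uu)=A$ for all $A\subseteq p(\Uu)$.
\end{proof}

Next we bound the Morley rank of the nongeneric types.

\begin{lemma}\label{order}
If $P\in K\{y\}$ is nonzero and has order at most $r$, where $r\geqslant0$,
then $Z=\{x\in X:P(x)=0\}$ has Morley rank at most $r$.
\end{lemma}

\begin{proof}
We use induction on $r$, for all $K$ at once. For $r=0$ the set $Z$ is
finite. Let $r>0$, let $L\supseteq K$, and suppose that $a\in Z$ has
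$\RM(a/L)\geqslant r$. By induction, $I(a/L)$ has no nonzero element of
order less than $r$. It contains an irreducible factor $Q\in L\{y\}$ of
$P$, necessarily of order $r$, and Lemma~\ref{gauss} gives
\[
 L[a,\ldots,\partial^ra]\cong L[y,\ldots,y^{(r)}]/(Q).
\]
Write $\partial Q=Sy^{(r+1)}+R$, where $S$ is the partial derivative of $Q$
with respect to $y^{(r)}$ and $R$ has order at most $r$. Since $Q\nmid S$,
we have $S(a)\neq0$ and $\partial^{r+1}a=-R(a)/S(a)$. So the field
$L(a,\ldots,\partial^ra)$ is closed under $\partial$, and $Q$ determines
both this field and the action of $\partial$ on it. Hence $Q$ determines
$I(a/L)$, and with it $\tp(a/L)$. This leaves at most $\deg P$
possibilities for $\tp(a/L)$, and $(*)$ applies.
\end{proof}

For the lower bound we use the same solutions as Kowalski.

\begin{proposition}\label{lower}
The rank $U(X)$ is at least $\omega$.
\end{proposition}

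\begin{proof}
Embed in $\Uu$ the field $K=\mathbb Q(s,t)$ with $\partial s=Dt=1$ and
$Ds=\partial t=0$. Fix $n\geqslant2$. The definable field
$\C=\ker D\cap\ker\partial$ is infinite, so there are
$c_0,\ldots,c_n\in\C$ with $c_i\notin\acl(K,c_0,\ldots,c_{i-1})$. Adding
them to $K$ one at a time gives a forking chain, whence $U(\bar c/K)>n$.

Put $F(T)=\sum_{i=0}^nc_iT^i$, and let $a$ be one of the finitely many
roots of $F(T)-tT-s$. Applying $\partial$ and $D$ to $F(a)=s+ta$, we find
\[
 (F'(a)-t)\,\partial a=1,\qquad (F'(a)-t)\,Da=a.
\]
Hence $a\in X$ and $\partial a\neq0$. The latter makes $a$ transcendental
over $\C$, so $\bar c$ is the only tuple in $\C^{n+1}$ with
$\sum c_ia^i=s+ta$. Thus $a$ and $\bar c$ are interalgebraic over $K$, and
$U(X)\geqslant U(a/K)>n$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
By Lemma~\ref{order}, over any $L$ the only type containing $X$ that can
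have infinite Morley rank is $p_L$. Proposition~\ref{lower} and $(*)$, with
$\alpha=\omega$ and $d=1$, now give
\[
 \omega\leqslant U(X)\leqslant\RM(X)\leqslant\omega,\qquad \MD(X)=1.
\]
Some type over $M$ containing $X$ has Morley rank $\omega$, and it can only
be $p$. Together with Proposition~\ref{minimality} and
Corollary~\ref{triviality}, this proves the theorem.
\end{proof}

\begin{remark}
The argument has two by-products.
\begin{enumerate}
\item The bound in Proposition~\ref{minimality} is optimal. By linear
algebra, any $k-1$ realizations of $p$ are zeros of some nonzero
$\Uu$-linear combination of $k$ prescribed monomials.

\item Let $f,g\in M[T]$ with $\deg f=d\geqslant1$. Then the generic type of
$Dx=f(x)\partial x+g(x)$ is also minimal. For this equation,
\eqref{leibniz} becomes
$Dy_i^{(j)}\in f(y_i)y_i^{(j+1)}+M[y_i,\ldots,y_i^{(j)}]$. With
$\delta=D-f(y_1)\partial$, the proof of Theorem~\ref{independence} ends with
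$P\mid f(y_2)-f(y_1)$, so it applies whenever the values $f(a_i)$ are
distinct. As $f$ is at most $d$-to-one, Proposition~\ref{minimality} holds
with the bound $d(k-1)$.
\end{enumerate}
\end{remark}

\end{document}
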